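\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Nonlinear diffusion and measurable conductivities]{Nonlinear fractional diffusion determines bounded measurable conductivities}
\author{Claude}
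\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\p_tu+(-\nabla\cdot\gamma\nabla)^su+a(x,u)=0$ with an unknown conductivity $\gamma$ and an unknown analytic nonlinearity $a$ of power growth. In every dimension $n\ge2$, small exterior measurements on two arbitrary open sets determine a bounded measurable scalar $\gamma$, together with $a$. A continuous anisotropic $\gamma$ is determined up to the natural change of variables. The same holds for $s=1$ from boundary measurements, if a spatially uniform source can also be applied. Unique continuation and Runge approximation can fail for these operators, and the proof uses the nonlinearity in their place.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a rough leading coefficient in a fractional equation with a lower order nonlinear term. Let $0<s<1$, $T>0$ and $n\ge 2$. Let $\Omega\subset\R^n$ be a bounded smooth domain whose exterior $\Omega_e=\R^n\setminus\overline\Omega$ is connected. We consider
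\begin{equation}\label{eq:main}
\begin{cases}
\p_tu+L^su+a(x,u)=0&\text{in }(0,T)\times\Omega,\\
u=f&\text{in }(0,T)\times\Omega_e,\\
u=0&\text{at }t=0,
\end{cases}
\end{equation}
where $L^s$ is the spectral power of $L=-\nabla\cdot\gamma\nabla$ on $L^2(\R^n)$. All functions are real valued. By a \emph{conductivity} we mean a bounded, measurable, uniformly positive definite symmetric matrix function $\gamma$ on $\R^n$ with $\gamma=I$ in $\Omega_e$. It is \emph{scalar} if $\gamma(x)$ is a multiple of $I$ for a.e.\ $x$.

The function $a:\Omega\times\R\to\R$ is measurable in $x$. We assume that
\begin{equation}\label{eq:a1}
\begin{cases}
a(x,0)=\p_za(x,0)=0,\\
\text{for each $M$, the functions $a(x,\cdot)$ have uniformly bounded holomorphic}\\
\text{extensions to a common complex neighborhood of $[-M,M]$.}
\end{cases}
\end{equation}
We also assume that, for some $p>0$ and some $q\in L^\infty(\Omega)$ with a positive lower bound,
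\begin{equation}\label{eq:a2}
\frac{\p_za(x,z)}{|z|^p}\to q(x),\qquad \frac{a(x,z)+a(x,-z)}{|z|^p}\to0\qquad\text{as }|z|\to\infty,
\end{equation}
uniformly in $x$. Neither $p$ nor $q$ is known. The model case is $a=q(x)z^3$. The measurements are given by the Dirichlet-to-Neumann (DN) map
\[
\Lambda(f)=L^su|_{(0,T)\times\Omega_e},\qquad f\in C_c^\infty((0,T)\times\Omega_e).
\]

Inverse problems with exterior data go back to Ghosh, Salo and Uhlmann \cite{GSU}, who recovered a potential perturbing $(-\Delta)^s$. Their argument rests on the unique continuation property (UCP), which says that $u=(-\Delta)^su=0$ in an open set forces $u\equiv0$, and on the Runge approximation property that follows from it. The same two tools have been used to recover nonlinear terms, in stationary equations \cite{LL,LO} and in diffusion equations \cite{KMS,Li}, when the leading operator is known. Our starting point is the work of Lai and Ohm \cite{LO}. They recover several nonlinear terms at once, and point out that the nonlinearity helps by leaving a first linearization to which both tools apply. In other settings nonlinearity has made it possible to solve inverse problems whose linear versions were open \cite{FO,KLU,LLLS}. We ask whether a nonlinear term can \emph{replace} the UCP and Runge approximation, and so reveal a leading coefficient that is too rough for them.

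\subsection{Main result}

The answer for \eqref{eq:main} is positive, at the regularity in which Calder\'on posed the conductivity problem.

\begin{thm}\label{thm:main}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. For $j=1,2$, let $\gamma_j$ be a conductivity that is either scalar or continuous on $\R^n$, and let $a_j$ satisfy \eqref{eq:a1}--\eqref{eq:a2}. Suppose that for each $f\in C_c^\infty((0,T)\times W_1)$,
\begin{equation}\label{eq:data}
\Lambda_1(\eps f)=\Lambda_2(\eps f)\quad\text{in }(0,T)\times W_2\qquad\text{for all sufficiently small }\eps.
\end{equation}
\begin{enumerate}
\item[(i)] If both conductivities are scalar, then $\gamma_1=\gamma_2$ and $a_1=a_2$ almost everywhere.
\item[(ii)] In general, there is a volume preserving bi-Lipschitz map $\Phi$ of $\R^n$ onto itself, equal to the identity in $\Omega_e$, such that almost everywhere
\begin{equation}\label{eq:gauge}
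D\Phi\,\gamma_2\,D\Phi^{\top}=\gamma_1\circ\Phi,\qquad a_2(x,z)=a_1(\Phi(x),z).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
The map $\Phi$ in (ii) cannot be avoided. If \eqref{eq:gauge} holds, composition with $\Phi$ is a unitary equivalence of the two equations that fixes the exterior, so $\Lambda_1=\Lambda_2$.

The UCP is false for some of the operators in the theorem. Filonov \cite{Fil} constructed a H\"older continuous conductivity in $\R^3$ with a compactly supported eigenfunction $\psi$. Both $\psi$ and $L^s\psi$ vanish outside a ball. If $\Omega$ contains this ball, every solution of \eqref{eq:main} with $a=0$ is orthogonal to $\psi$ at all times, so Runge approximation fails as well.
\end{rmk}

The method also applies to the local equation, provided that there is one input acting on all of $\Omega$. For $f\in C_c^\infty((0,T)\times\p\Omega)$ and $g\in C_c^\infty(0,T)$, consider
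\begin{equation}\label{eq:local}
\p_tu-\nabla\cdot\gamma\nabla u+a(x,u)=g(t)\ \text{ in }(0,T)\times\Omega,\qquad u|_{\p\Omega}=f,\qquad u|_{t=0}=0,
\end{equation}
and let $\Lambda(f,g)=\nu\cdot\gamma\nabla u|_{(0,T)\times\p\Omega}$.

\begin{thm}\label{thm:local}
Let $\gamma_j,a_j$ be as in Theorem~\ref{thm:main}. Suppose that for each $(f,g)$ we have $\Lambda_1(\eps f,\eps g)=\Lambda_2(\eps f,\eps g)$ for all sufficiently small $\eps$. Then \textup{(i)} and \textup{(ii)} hold.
\end{thm}

We compare these statements with what is known about leading coefficients. In the classical Calder\'on problem, bounded measurable scalar conductivities are determined in the plane \cite{AP}. For $n\ge3$, uniqueness has been proved for smooth \cite{SU}, Lipschitz \cite{CR} and, in a recent preprint, $W^{1,n}$ conductivities \cite{CJLT}. The preprint \cite{OAI1} treats smooth anisotropic conductivities, while \cite{OAI2} gives two different bounded measurable scalar conductivities in $\R^3$ with the same DN map. We use none of these preprints. The boundary control method for time-dependent data \cite{KKL} depends on unique continuation for the wave equation.

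For $L^s$ with a known smooth $\gamma$, potentials were recovered in \cite{GLX}. The recovery of $\gamma$ was reduced to the classical Calder\'on problem in \cite{CGRU,GU}; in view of \cite{OAI2}, this route does not reach $L^\infty$ conductivities. Smooth metrics were recovered directly in \cite{FGKRSU,FGKU}, and together with a potential in \cite{FKU}. Uhlmann and Zimmermann \cite{UZ} prove uniqueness with $\gamma\in L^\infty$ for a different operator, whose kernel is $\gamma^{1/2}(x)\gamma^{1/2}(y)|x-y|^{-n-2s}$. There the UCP for $(-\Delta)^s$ remains available. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:local} are the first uniqueness results in dimensions $n\ge3$, from exterior or boundary observations, for an arbitrary bounded measurable scalar conductivity in $-\nabla\cdot\gamma\nabla$ or its powers.

The proof has two parts. In the first, we run the two equations side by side and study the pairs of functions that can be added to their states without making the measurements differ. The nonlinearity forces these pairs to form an algebra that is invariant under the linear flow. This produces an operator intertwining $L_1$ and $L_2$, and conditional expectations commuting with them. The use of fast and large inputs comes from saturation arguments in control theory \cite{AS,GHM,JK}, and the comparison of two systems with the same outputs is modeled on realization theory \cite{Sus}.

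In the second part we show that these conditional expectations are trivial. A nontrivial one would identify distinct points of $\Omega$. We send each point to the barycenter of the points identified with it. This is a Lipschitz map of degree one, and we show that its image would have too little volume to cover $\Omega$. The argument is related to Newman's theorem on periodic maps \cite{New} and to filling volume estimates \cite{BI}. The final passage from an intertwining isomorphism to a change of variables is in the spirit of \cite{Are}.

Both the time variable and the nonlinearity are needed in our proof. We do not settle the stationary problem or the case $a=0$. For general measurable \emph{anisotropic} conductivities, we prove only the first part (Proposition~\ref{prop:J}).

Section~\ref{sec:prelim} treats the forward problem and a continuation lemma in the exterior. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Sections~\ref{sec:proof} and~\ref{sec:local}.

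\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:spaces} and~\ref{sec:wp} we allow $0<s\le1$.

\subsection{Function spaces and semigroups}\label{sec:spaces}

Write $\widetilde H^s(\Omega)=\{u\in H^s(\R^n):u=0\text{ in }\Omega_e\}$. Functions on $\Omega$ or $\Omega_e$ are extended by zero when needed. We say that $u_k\to u$ \emph{boundedly} if $\sup_k\|u_k\|_\infty<\infty$ and $u_k\to u$ in $L^2$.

The kernel $H_t(x,y)$ of $e^{-tL}$ has integral one in each variable and satisfies Aronson's bounds \cite{Aro}
\begin{equation}\label{eq:aronson}
ct^{-n/2}e^{-C|x-y|^2/t}\le H_t(x,y)\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
The form domain of $L^s$ is $H^s(\R^n)$. For $s<1$ there is a constant $c_s>0$ such that (see \cite{CS,GLX})
\begin{equation}\label{eq:K}
\begin{aligned}
\langle L^su,v\rangle&=\frac12\iint K(x,y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy,\\
K(x,y)&=c_s\int_0^\infty H_t(x,y)\,t^{-1-s}\,dt .
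\end{aligned}
\end{equation}
By \eqref{eq:aronson}, $K$ is comparable to $|x-y|^{-n-2s}$.

Let $A$ be the self-adjoint operator on $L^2(\Omega)$ obtained by restricting the form of $L^s$ to $\widetilde H^s(\Omega)$. It is strictly positive and has compact resolvent. The semigroup $P_t=e^{-tA}$ preserves positivity and is dominated by $e^{-tL^s}$ \cite[Chapter~2]{Ouh}. In particular it is a contraction on $L^\infty$. Subordination, \eqref{eq:aronson} and the bound for stable densities \cite{BG} show that its kernel satisfies
\begin{equation}\label{eq:poisson}
0\le k_t(x,y)\le Ct^{-\frac n{2s}}\big(1+t^{-\frac1{2s}}|x-y|\big)^{-n-2s}.
\end{equation}
The next lemma is a standard consequence; compare \cite{DR}.

\begin{lemma}\label{lem:analytic}
The map $t\mapsto P_t$ is real analytic from $(0,\infty)$ to the bounded operators on $L^\infty(\Omega)$, and $\|A^2P_t\|_{L^\infty\to L^\infty}\le Ct^{-2}$.
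\end{lemma}

\begin{proof}
By the eigenfunction expansion and the Cauchy--Schwarz inequality, $k_\zeta(x,y)$ is holomorphic for $\operatorname{Re}\zeta>0$ and bounded by $C(\operatorname{Re}\zeta)^{-n/2s}$. Apply the two constants theorem in each half of the disc $|\zeta-t|<t/2$, using \eqref{eq:poisson} on the real diameter. For $|\zeta-t|\le\delta t$ this gives
\[
|k_\zeta(x,y)|\le Ct^{-\frac n{2s}}\big(1+t^{-\frac1{2s}}|x-y|\big)^{-(n+2s)\vartheta},
\]
where $\vartheta\to1$ as $\delta\to0$. Fix $\delta$ with $(n+2s)\vartheta>n$. Then $P_\zeta$ is uniformly bounded on $L^\infty$ in these discs, and Cauchy's formula gives both claims.
\end{proof}

\subsection{Well-posedness}\label{sec:wp}

We work with bounded mild solutions on a finite time interval. Put $\cP F(t)=\int_0^tP_{t-r}F(r)\,dr$. Conditions \eqref{eq:a1}--\eqref{eq:a2} imply $\p_za\ge-C_0$ for some $C_0\ge0$.

\begin{lemma}\label{lem:wp}
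Let $N(t,x,z)$ be measurable, and $C^1$ in $z$. Assume that $N$ and $\p_zN$ are bounded for bounded $z$, and that $\p_zN\ge-C_0$. For $u_0\in L^\infty(\Omega)$, the equation $w(t)=P_tu_0-\cP N(w)(t)$ has a unique bounded solution, and
\begin{equation}\label{eq:bound}
\|w(t)\|_\infty\le e^{C_0t}\big(\|u_0\|_\infty+t\|N(\cdot,\cdot,0)\|_\infty\big).
\end{equation}
Suppose that $N_k$ satisfy the assumptions uniformly in $k$, that $u_{0,k}\to u_0$ boundedly, and that $N_k(w)\to N(w)$ weakly-$*$ in $L^\infty$. Then the corresponding solutions satisfy $w_k(t)\to w(t)$ boundedly for every $t$.
\end{lemma}

\begin{proof}
Local existence and uniqueness follow by contraction. For a bounded solution write $N(w)=N(0)+Vw$, where $-C_0\le V\le\mu$ for some $\mu\ge0$. Then
\[
w(t)=e^{-\mu t}P_tu_0+\int_0^te^{-\mu(t-r)}P_{t-r}\big((\mu-V)w-N(0)\big)\,dr,\qquad 0\le\mu-V\le\mu+C_0.
\]
Gronwall's inequality for $e^{\mu t}\|w(t)\|_\infty$ gives \eqref{eq:bound}, and hence global existence.

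For the last assertion, the $w_k$ are uniformly bounded by \eqref{eq:bound}. Therefore
\[
\|w_k(t)-w(t)\|_2\le\|u_{0,k}-u_0\|_2+\|\cP(N_k(w)-N(w))(t)\|_2+C\int_0^t\|w_k-w\|_2\,dr.
\]
The function $k_{t-r}(x,y)$ is integrable in $(r,y)$. So $\cP(N_k(w)-N(w))(t)$ is uniformly bounded and, for each $t$, tends to zero a.e.\ in $\Omega$. We conclude by dominated convergence and Gronwall's inequality.
\end{proof}

Taking $N=a(x,z+\eta)$ and $u_0=0$, we see that
\begin{equation}\label{eq:mild}
u=\eta-\cP a(u)
\end{equation}
has a unique bounded solution for every bounded $\eta(t,x)$. The map $\eta\mapsto u$ is real analytic on all of $L^\infty$. This follows from the analytic implicit function theorem, since $u\mapsto a(u)$ is real analytic by \eqref{eq:a1} and the linearization of \eqref{eq:mild} is a Volterra equation. It follows that $\cP a(u)(t)\in L^\infty(\Omega)$ also depends analytically on $\eta$, for each $t$.

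\subsection{The DN map}

Let $s<1$. For $h\in C_c^\infty(\Omega_e)$ set
\[
Bh=-L^sh|_\Omega=\int K(\cdot,y)h(y)\,dy\in L^\infty(\Omega).
\]
From now on $u$ denotes the restriction of the solution of \eqref{eq:main} to $\Omega$. The equation reads $\p_tu+Au+a(u)=Bf$, which is \eqref{eq:mild} with $\eta=\cP Bf$. The DN map is
\begin{equation}\label{eq:DN}
\langle\Lambda(f)(t),h\rangle=\langle L^sf(t),h\rangle-\int_\Omega u(t)\,Bh\,dx,\qquad h\in C_c^\infty(\Omega_e).
\end{equation}

\begin{prop}\label{prop:DN}
Assume \eqref{eq:data}. Then $\Lambda_1(f)=\Lambda_2(f)$ in $(0,T)\times W_2$ for all $f\in C_c^\infty((0,T)\times W_1)$. Moreover, $L_1^sf_0=L_2^sf_0$ in $W_2$ for all $f_0\in C_c^\infty(W_1)$.
\end{prop}

\begin{proof}
The first claim holds because $\langle\Lambda_j(\eps f)(t),h\rangle$ is real analytic in $\eps\in\R$. For the second, take $f=\kappa(t)f_0$ with $0\le\kappa\le1$ and $\kappa(T/2)=1$, and shrink the support of $\kappa$ to $T/2$. The solutions tend to zero uniformly, so only the first term of \eqref{eq:DN} remains at $t=T/2$.
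\end{proof}

\subsection{Continuation in the exterior}

We use unique continuation only in $\Omega_e$, where $L_j=-\Delta$. The following argument is that of \cite{FGKU,GU}. We include it to show that it needs no regularity of $\gamma_j$ in $\Omega$.

\begin{lemma}\label{lem:ext}
Let $\phi_1,\phi_2\in L^2(\R^n)$ vanish in a nonempty open set $W\subset\Omega_e$, and suppose that $L_1^s\phi_1=L_2^s\phi_2$ in $W$. Then $e^{-tL_1}\phi_1=e^{-tL_2}\phi_2$ in $\Omega_e$ for all $t>0$. If $\phi_j\in L^2(\Omega)$, then also $\int\phi_1=\int\phi_2$.
\end{lemma}

\begin{proof}
The function $v=e^{-tL_1}\phi_1-e^{-tL_2}\phi_2$ solves $\p_tv=\Delta v$ in $\Omega_e$. For $h\in C_c^\infty(W)$ let $v_h(t)=\int v(t)h$. This function is bounded, it is $O(e^{-c/t})$ as $t\to0$ by \eqref{eq:aronson}, and $v_h^{(k)}=v_{\Delta^kh}$. By \eqref{eq:K} and the hypothesis, $\int_0^\infty v_h\,t^{-1-s}dt=0$. Replacing $h$ by $\Delta^kh$ and integrating by parts, we get $\int_0^\infty v_h\,t^{-1-s-k}dt=0$ for all $k\ge0$.

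Thus all moments of the integrable, exponentially decaying function $r^{s-1}v_h(1/r)$ on $(0,\infty)$ vanish, and $v_h=0$. So $v(t)=0$ in $W$. Since $v(t)$ is real analytic in the connected set $\Omega_e$, it vanishes there. Finally, if $\phi_j\in L^2(\Omega)$, then
\[
\int_{\Omega_e}e^{-tL_j}\phi_j=\int\phi_j-\int_\Omega e^{-tL_j}\phi_j\to\int\phi_j\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume \eqref{eq:data}, and shrink $W_1,W_2$ so that they are disjoint. In Sections~\ref{sec:algebra} and~\ref{sec:J} the conductivities are arbitrary.

\subsection{An algebra shared by the two equations}\label{sec:algebra}

Let $\Sigma$ be the disjoint union of two copies of $\Omega$. A function on $\Sigma$ is a pair $u=(u_1,u_2)$, and we write
\[
[u]=\int_\Omega u_1\,dx-\int_\Omega u_2\,dx.
\]
The symbols $A$, $P_t$, $B$ and $a$ now refer to the $j$th equation on the $j$th copy. For example, $Bh=(B_1h,B_2h)$.

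For $f\in C_c^\infty((0,t)\times W_1)$, let $S_t^f:L^\infty(\Sigma)\to L^\infty(\Sigma)$ send an initial value to the solution of $\p_tu+Au+a(u)=Bf$ at time $t$. Put $S_t=S_t^0$. A composition of such maps is again of this form. By Section~\ref{sec:wp}, they are real analytic and continuous under bounded convergence.

Call a set $X\subset L^\infty(\Sigma)$ \emph{complete} if it has the following two properties:
\begin{itemize}
\item $X$ is closed under bounded convergence;
\item a real analytic curve in $L^\infty(\Sigma)$, defined on an open interval, lies in $X$ as soon as it does so on a nonempty open subinterval.
\end{itemize}
Intersections of complete sets are complete, and so are their preimages under $S_t^f$. For $\tau>0$, let $\cM^\circ_\tau$ be the smallest complete set containing all the states $S_t^f(0)$ with $t\le\tau$. Set
\[
\cM_\tau=\bigcap_{\tau'>\tau}\cM^\circ_{\tau'},\qquad\tau\ge0.
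\]
These sets contain $0$.

The set of $u$ with $[uBh]=0$ for all $h\in C_c^\infty(W_2)$ is complete. By \eqref{eq:DN} and Proposition~\ref{prop:DN}, it contains $S^f_t(0)$ for $t<T$. Lemma~\ref{lem:ext} therefore gives
\begin{equation}\label{eq:obs}
[u]=0\quad\text{and}\quad e^{-tL_1}u_1=e^{-tL_2}u_2\text{ in }\Omega_e\qquad(u\in\cM_\tau,\ \tau<T,\ t>0).
\end{equation}

We say that a map $F$ of $L^\infty(\Sigma)$ \emph{has cost $t$} if $F(\cM_\tau)\subset\cM_{\tau+t}$ for all $\tau\ge0$. Three rules apply.
\begin{enumerate}
\item[(R1)] $S_t^f$ has cost $t$, and costs add under composition.
\item[(R2)] If $F_k$ has cost $t_k\to t$ and $F_k(u)\to F(u)$ boundedly for each $u$, then $F$ has cost $t$.
\item[(R3)] Suppose that $\lambda\mapsto F_\lambda(u)$ is real analytic on a fixed open interval for each $u$. If $F_\lambda$ has cost $t$ on a nonempty open subinterval, then it has cost $t$ on the whole interval.
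\end{enumerate}
For (R1), note that the preimage of $\cM^\circ_{\tau'+t}$ under $S^f_t$ is complete and contains the generators of $\cM^\circ_{\tau'}$. The other two rules follow directly from the definitions.

Let $\sT_\phi u=u+\phi$, and define
\[
\cK=\{\phi\in L^\infty(\Sigma):\ \sT_{\lambda\phi}\text{ has cost $0$ for all }\lambda\in\R\}.
\]
This is a linear subspace of $L^\infty(\Sigma)$. It is contained in $\cM_0$ and closed under bounded convergence. All $\sigma$-algebras below are taken to contain the null sets.

\begin{prop}\label{prop:algebra}
There is a $\sigma$-algebra $\cF$ on $\Sigma$ such that $\cK=L^\infty(\Sigma,\cF)$. The space $\cK$ is invariant under $P_t$ and contains $Bf_0$ for all $f_0\in C_c^\infty(W_1)$. Multiplication by $e^V$ has cost $0$ for every $V\in\cK$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. Short inputs.}
Take $f=\kappa f_0$, where $0\le\kappa\in C_c^\infty(0,t)$ has integral one. As $t\to0$ the solutions stay bounded, so the nonlinear term contributes $O(t)$. Hence $S_t^f(u)\to u+Bf_0$ boundedly, and $Bf_0\in\cK$ by (R2). Choosing $f_0\ge0$, $f_0\neq0$, we obtain an element $\beta\in\cK$ with a positive lower bound.

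\smallskip
\noindent\textbf{Step 2. Fast oscillations.}
Let $\phi\in\cK$ and put
\[
a_\phi(x,z)=\tfrac12\big(a(x,z+\phi(x))+a(x,z-\phi(x))\big).
\]
We claim that the time $t$ map of $\p_tv+Av+a_\phi(v)=0$ has cost $t$.

For $k\ge1$ and $\eps=t/2k$, the map
\[
F_k=(\sT_\phi\, S_\eps\,\sT_{-2\phi}\,S_\eps\,\sT_\phi)^k
\]
has cost $t$. By Duhamel's formula, $F_k(u)$ is the value at time $t$ of the solution of \eqref{eq:mild} with $\eta(r)=P_ru+\xi_k(r)$, where
\[
\xi_k(r)=\sum_{i=0}^{k-1}D(r-2i\eps)\phi,\qquad D(r)=P_r-2P_{r-\eps}+P_{r-2\eps}.
\]
Here $P_r=0$ for $r<0$. For $r\ge0$, the norm of $D(r)$ is at most $C\min(1,\eps^2/r^2)$. This holds on $L^\infty$ by Lemma~\ref{lem:analytic}, and on $L^2$ by the spectral theorem. So the operators $\phi\mapsto\xi_k(r)$ are uniformly bounded on both spaces.

Let $\theta_k=(-1)^i$ on $[i\eps,(i+1)\eps)$ for $0\le i<2k$, and let $\theta_k(t)=0$. For $\phi$ in the domain of $A^2$, each term of $\xi_k(r)$ with $r-2i\eps\ge2\eps$ is $O(\eps^2)$ in $L^2$. Hence $\xi_k=\theta_k\phi+O(\eps)$ in that case. By density, for every $\phi\in L^2$,
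\[
\sup_{0\le r\le t}\|\xi_k(r)-\theta_k(r)\phi\|_2\to0.
\]
It follows that $a(v+\xi_k)\to a_\phi(v)$ weakly-$*$ for every bounded $v$. Apply Lemma~\ref{lem:wp} with $N_k=a(x,z+\xi_k)$ and $N=a_\phi$. Since $\xi_k(t)\to0$ boundedly, $F_k(u)$ converges boundedly to the solution of the averaged equation at time $t$. The claim follows from (R2).

\smallskip
\noindent\textbf{Step 3. Multiplication operators.}
Let $p$ be the larger of the two exponents in \eqref{eq:a2}. Then \eqref{eq:a2} holds on $\Sigma$, except that $q=0$ on one copy if the exponents differ. Let $\phi\in\cK$ and $V=q|\phi|^p$. As $\lambda\to\infty$,
\[
\lambda^{-p}a_{\lambda\phi}(x,0)\to0,\qquad\lambda^{-p}\p_za_{\lambda\phi}(x,z)\to V(x),
\]
uniformly in $x$ and in bounded $z$.

Fix $\sigma>0$. For $0\le r\le\sigma$, let $v_\lambda(r)$ be the solution at time $r\lambda^{-p}$ with nonlinearity $a_{\lambda\phi}$ and initial value $u$. By \eqref{eq:bound} it is bounded uniformly for $\lambda\ge1$. Hence
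\[
v_\lambda(r)=P_{r\lambda^{-p}}u-\int_0^rP_{(r-r')\lambda^{-p}}\big(Vv_\lambda(r')\big)\,dr'+o(1)
\]
in $L^\infty$. Since $P_t\to I$ strongly on $L^2$ as $t\to0$, Gronwall's inequality gives $v_\lambda(\sigma)\to e^{-\sigma V}u$ boundedly. By Step~2, (R2) and (R3),
\begin{equation}\label{eq:mult}
u\mapsto e^{\sigma q|\phi|^p}u\quad\text{has cost $0$ for all }\sigma\in\R,\ \phi\in\cK.
\end{equation}
Conjugating $\sT_\psi$ by this map shows that $e^{\sigma V}\psi\in\cK$ for $\psi\in\cK$. Differentiating in $\sigma$ gives $V\psi\in\cK$. In particular $q\beta^{p+1}\in\cK$, so $[q\beta^{p+1}]=0$ by \eqref{eq:obs}. Thus the two exponents agree, and $q$ has a positive lower bound on $\Sigma$.

The set $\cB=\{V\in L^\infty(\Sigma):V\cK\subset\cK\}$ is a unital algebra closed under bounded convergence. By the monotone class theorem, $\cB=L^\infty(\Sigma,\cF)$ for some $\sigma$-algebra $\cF$. For $\phi\in\cK$, it contains $q|\phi|^p$ and $q\beta^p$, and hence $|\phi/\beta|$. Replacing $\phi$ by $\phi+C\beta\ge0$, we get $\phi/\beta\in\cB$. Therefore
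\begin{equation}\label{eq:module}
\cK=\beta\cB.
\end{equation}
In particular $q^{-1/p}=\beta(q\beta^p)^{-1/p}\in\cK$. With this choice of $\phi$, \eqref{eq:mult} says that all dilations $u\mapsto\eps u$, $\eps>0$, have cost $0$.

\smallskip
\noindent\textbf{Step 4. The linear flow.}
By \eqref{eq:a1}, $\eps^{-1}S_t(\eps u)\to P_tu$ as $\eps\to0$. So $P_t$ has cost $t$. For $\phi\in\cK$ and $0<t<\sigma$, the map
\[
u\mapsto P_t\sT_\phi P_{\sigma-t}u=P_\sigma u+P_t\phi
\]
has cost $\sigma$. By Lemma~\ref{lem:analytic} and (R3), $u\mapsto P_\sigma u+P_t\phi$ has cost $\sigma$ for \emph{all} $t>0$. Letting $\sigma\to0$ with $t$ fixed, we obtain $P_t\phi\in\cK$.

\smallskip
\noindent\textbf{Step 5. Constants.}
Let $\psi\in L^2(\Sigma)$ be orthogonal to $\cK$. By Step~1, Lemma~\ref{lem:ext} applies to $(\psi_1,-\psi_2)$ with $W=W_1$. It shows that $\psi$ is orthogonal to $1$. Thus $1$ lies in the $L^2$ closure of $\cK$, which is $\beta L^2(\Sigma,\cF)$ by \eqref{eq:module}. So $\beta$ is $\cF$-measurable and $\cK=\cB$.

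Now $q\in\cK$, so every nonnegative element of $\cK$ has the form $q|\phi|^p$ with $\phi\in\cK$. The last assertion follows from \eqref{eq:mult}.
\end{proof}

\subsection{An intertwining operator}\label{sec:J}

Let $\cF_j$ be the trace of $\cF$ on the $j$th copy of $\Omega$. For $\phi\in\cK$ we have $\phi^2\in\cK$, so $\|\phi_1\|_2=\|\phi_2\|_2$ by \eqref{eq:obs}. Hence the $L^2$ closure of $\cK$ is the graph of a unitary operator
\[
U:L^2(\Omega,\cF_1)\to L^2(\Omega,\cF_2).
\]
It preserves integrals, and it restricts to an algebra isomorphism of the bounded functions.

Define $E_j$ on $L^2(\R^n)=L^2(\Omega)\oplus L^2(\Omega_e)$ to be the conditional expectation with respect to $\cF_j$ on the first summand and the identity on the second. Put $J=(U\oplus I)E_1$. Then
\[
J^*=(U^{-1}\oplus I)E_2,\qquad J^*J=E_1,\qquad JJ^*=E_2.
\]
The self-adjoint operator $e^{-tA_j}$ leaves $L^2(\Omega,\cF_j)$ invariant by Proposition~\ref{prop:algebra}, so it commutes with $E_j$ on $L^2(\Omega)$. As the graph of $U$ is invariant under $P_t$,
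\begin{equation}\label{eq:JA}
Je^{-tA_1}=e^{-tA_2}J\quad\text{on }L^2(\Omega).
\end{equation}

\begin{prop}\label{prop:J}
We have $Je^{-tL_1}=e^{-tL_2}J$ on $L^2(\R^n)$ for all $t>0$. Consequently $E_j$ commutes with $e^{-tL_j}$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:Jext}
e^{-tL_2}J\phi=e^{-tL_1}\phi\quad\text{in }\Omega_e,\qquad\phi\in L^2(\R^n).
\end{equation}
There are three cases.
\begin{itemize}
\item For $\phi\in L^2(\Omega,\cF_1)$, this follows from \eqref{eq:obs} by density.
\item Let $\phi\in L^2(\Omega)$ with $E_1\phi=0$. Then $\phi$ is orthogonal to $B_1f_0$ for all $f_0\in C_c^\infty(W_1)$. Lemma~\ref{lem:ext}, applied to $(\phi,0)$, shows that both sides vanish.
\item Let $\phi\in L^2(\Omega_e)$. By Proposition~\ref{prop:DN} and Lemma~\ref{lem:ext}, $e^{-tL_1}f_0=e^{-tL_2}f_0$ in $\Omega_e$ for $f_0\in C_c^\infty(W_1)$. By duality, \eqref{eq:Jext} holds in $W_1$. By analyticity it holds in $\Omega_e$.
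\end{itemize}
The same identity holds with the indices exchanged and $J^*$ in place of $J$. Its adjoint is
\[
Je^{-tL_1}h=e^{-tL_2}h,\qquad h\in L^2(\Omega_e).
\]
Let $\cH_j$ be the closed span of the functions $e^{-tL_j}h$ with $t\ge0$ and $h\in L^2(\Omega_e)$. We have proved the intertwining relation on $\cH_1$.

The space $\cZ_j=\cH_j^\perp$ reduces $L_j$. It consists of those $\phi$ for which $e^{-tL_j}\phi=0$ in $\Omega_e$ for all $t\ge0$. Thus $\cZ_j\subset L^2(\Omega)$, and $J\cZ_1\subset\cZ_2$ by \eqref{eq:Jext}. For $\phi\in\cZ_j$ and $t>0$, the function $e^{-tL_j^s}\phi$ lies in $\cZ_j\cap H^s\subset\widetilde H^s(\Omega)$. It therefore solves $\p_tv+A_jv=0$, and so equals $e^{-tA_j}\phi$. By \eqref{eq:JA}, $J$ intertwines $e^{-tL_1^s}|_{\cZ_1}$ and $e^{-tL_2^s}|_{\cZ_2}$. By the spectral theorem, it also intertwines $e^{-tL_1}|_{\cZ_1}$ and $e^{-tL_2}|_{\cZ_2}$.
\end{proof}

\subsection{Conditional expectations commuting with $L$}

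Once we know that $E_1=E_2=I$, the operator $J$ will be a change of variables. In this subsection $E$ is any operator that acts as a conditional expectation in $\Omega$, acts as the identity in $\Omega_e$, and commutes with $e^{-tL}$. A function is \emph{invariant} if $E$ fixes it, and a set is invariant if its indicator function is. Write
\[
\Gamma(f,g)=\gamma\nabla f\cdot\nabla g,\qquad\Gamma(f)=\Gamma(f,f),\qquad\cE(f,g)=\int_{\R^n}\Gamma(f,g)\,dx.
\]
For $f,g,\chi$ in the algebra $H^1(\R^n)\cap L^\infty$, the product rule gives
\begin{equation}\label{eq:triple}
2\int\chi\,\Gamma(f,g)\,dx=\cE(\chi f,g)+\cE(f,\chi g)-\cE(fg,\chi).
\end{equation}

\begin{lemma}\label{lem:grad}
If $f$ is locally Lipschitz on $\R^n$, then $Ef$ has a locally Lipschitz representative, and
\[
\Gamma(Ef)^{1/2}\le E\big(\Gamma(f)^{1/2}\big)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Using a cutoff equal to one near $\overline\Omega$, we may assume that $f$ has compact support. The operator $E$ preserves $H^1\cap L^\infty$. If $v$ is invariant, then $\cE(u,v)=\cE(Eu,v)$ and $E(uv)=vEu$. So if two of the three functions in \eqref{eq:triple} are invariant, applying $E$ to the third does not change the right side. With $g=Ef$ and $\chi\in C_c^\infty(\R^n)$, this gives
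\[
\int\chi\,\Gamma(g)=\int(E\chi)\,\Gamma(g)=\int(E\chi)\,\Gamma(f,g)=\int\chi\,E\Gamma(f,g).
\]
Hence $\Gamma(g)=E\Gamma(f,g)$, and in particular $\Gamma(g)$ is invariant. The Cauchy--Schwarz inequality now gives $\Gamma(g)\le\Gamma(g)^{1/2}E(\Gamma(f)^{1/2})$. This is the stated bound, and it shows that $\nabla g\in L^\infty$.
\end{proof}

We will use the following observation twice.
\begin{equation}\label{eq:line}
\text{If $b:\R^n\to\R^n$ is Lipschitz, $b(x)=x$ in $\Omega_e$, and all $|\nabla b_l|\le1$ a.e., then $b=\mathrm{id}$.}
\end{equation}
Indeed, $b_l-x_l$ is nonincreasing in $x_l$ and has compact support.

\begin{prop}\label{prop:rigid}
If $\gamma$ is scalar or continuous, then $E=I$.
\end{prop}

\begin{proof}
Let $b=(Ex_1,\dots,Ex_n)$. By Lemma~\ref{lem:grad}, this is a Lipschitz map equal to the identity outside $\Omega$. It suffices to prove that $b=\mathrm{id}$, since the coordinates generate the Borel $\sigma$-algebra.

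\smallskip
\noindent\textbf{Case 1. Scalar $\gamma$.}
Regard $\gamma$ as a function, and set
\[
G=\{x\in\Omega:\ \gamma^{1/2}\ge E(\gamma^{1/2})\}.
\]
Lemma~\ref{lem:grad} gives $|\nabla b_l|\le1$ a.e.\ in $G$ for each $l$. By Hadamard's inequality, $|\det Db|\le1$ a.e.\ in $G$.

An invariant set $S\subset\Omega$ with $|S\cap G|=0$ is null. Indeed, $\gamma^{1/2}-E(\gamma^{1/2})$ has integral zero over $S$ and is negative a.e.\ in $S$.

Choose a $\sigma$-compact set $G_0\subset G$ of full measure in $G$. Put $X=\Omega\setminus b(G_0)$ and $S=b^{-1}(X)\subset\Omega$. The set $S$ is invariant and disjoint from $G_0$, so it is null. By Brouwer's theorem $b$ is onto, so $X=b(S)$. As $b$ is Lipschitz, $X$ is null too. The area formula now gives
\[
|\Omega|\le|b(G_0)|\le\int_{G_0}|\det Db|\,dx\le|G|.
\]
Thus $G$ has full measure in $\Omega$, and $b=\mathrm{id}$ by \eqref{eq:line}.

\smallskip
\noindent\textbf{Case 2. Continuous $\gamma$.}
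By Lemma~\ref{lem:grad} and uniform approximation, $E$ preserves continuous functions. So $Ef(x)=\int f\,d\mu_x$ for a probability measure $\mu_x$ with compact support $F_x$ and barycenter $b(x)$. We establish three properties of these sets.

(a) \emph{If $y\in F_x$, then $\mu_y=\mu_x$.} For continuous $f$, the function $(Ef-Ef(x))^2$ is invariant and vanishes at $x$. Its integral against $\mu_x$ is therefore zero, and $Ef(y)=Ef(x)$.

(b) \emph{Let $m(x)^2=\|\gamma(x)^{-1}\|\max_{F_x}\|\gamma\|$. On any open ball $O$, the map $x\mapsto F_x$ is Lipschitz for the Hausdorff distance, with constant $\sup_Om$.} For Lipschitz $f$ and $\lambda>0$, Lemma~\ref{lem:grad} gives
\[
\big|\nabla\big(\lambda^{-1}\log Ee^{\lambda f}\big)\big|\le m\Lip(f)\quad\text{a.e.}
\]
As $\lambda\to\infty$, the function in parentheses converges pointwise to $\max_{F_x}f$. Now take $f=\dist(\cdot,F_{x'})$ with $x'\in O$. Since $m$ is bounded, it follows that $F_x$ and $m(x)$ depend continuously on $x$.

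(c) \emph{We have $x\in F_x$.} Let $f\ge0$ be continuous and positive exactly on an open ball $Q$. The set $\{Ef=0\}$ is invariant, so $f$ has integral zero over it. Hence $F_{x'}$ meets $Q$ for a.e.\ $x'\in Q$. Shrink $Q$ to $x$ and use (b).

The set $Y=\{x:F_x=\{x\}\}$ is closed and contains $\Omega_e$. We must show that $Y=\R^n$. If not, the interior of $Y$ has a boundary point $x_0$, which lies in $Y$. Properties (a)--(c) hold in any linear coordinates, and we choose them so that $\gamma(x_0)=I$. Then $m(x_0)=1$. For a small $\eps>0$, depending only on $n$, choose a ball $O$ centered at $x_0$ on which $m\le1+\eps$. Lemma~\ref{lem:grad} gives $|\nabla b_l|\le1+\eps$ a.e.\ in $O$.

The open balls $Q$ with $5Q\subset O$ form a connected family, and $|Q\cap Y|/|Q|$ is continuous on it. By the choice of $x_0$, this ratio takes the values $0$ and $1$. So some such $Q$ satisfies
\[
|Q\cap Y|=\tfrac12|Q|.
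\]
Translate and rescale so that $Q$ is the unit ball.

Let $x\in\overline Q$, $y\in F_x$ and $c\in Q\cap Y$. By (b), $|y-c|\le(1+\eps)|x-c|$, and in particular $y\in5Q$. By (a) and (c), $x\in F_y$, so also $|x-c|\le(1+\eps)|y-c|$. Therefore
\[
\big||x-c|^2-|y-c|^2\big|\le C\eps\qquad\text{for all }c\in Q\cap Y.
\]
The expression inside the absolute value is affine in $c$, with gradient $2(y-x)$. If $y\ne x$, then $Q\cap Y$ lies in a slab of width at most $C\eps/|x-y|$. Since $Q\cap Y$ has half the volume of $Q$, we obtain $|x-y|\le\delta:=C_n\eps$. It follows that $|b(x)-x|\le\delta$ on $\overline Q$. By Brouwer's theorem,
\[
b((1-\delta)Q)\supset(1-2\delta)Q .
\]

Let $Q_+$ and $Q_-$ be the sets of $x\in Q$ for which the first nonzero coordinate of $x-b(x)$ is positive and negative, respectively. They are disjoint subsets of $Q\setminus Y$, so one of them has measure at most $|Q|/4$.

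Let $x\in(1-\delta)Q\setminus Y$. Then $F_x\subset Q$ has more than one point, and $b$ is constant on $F_x$ by (a). Consider the first coordinate that is not constant on $F_x$. It takes values on both sides of its $\mu_x$-mean, so $F_x$ meets both $Q_+$ and $Q_-$. Consequently
\[
(1-2\delta)Q\subset(Q\cap Y)\cup\big(b(Q_+)\cap b(Q_-)\big).
\]
Comparing volumes gives $(1-2\delta)^n\le\frac12+\frac14(1+\eps)^n$. This is false for small $\eps$.
\end{proof}

\subsection{Recovery of the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:J} and~\ref{prop:rigid}, $E_1=E_2=I$. Thus $J=U\oplus I$ is unitary, is multiplicative on bounded functions, and intertwines $L_1$ and $L_2$.

\smallskip
\noindent\textbf{Step 1. The conductivity.}
The operator $J$ maps $H^1\cap L^\infty$ onto itself and carries $\cE_1$ to $\cE_2$. By \eqref{eq:triple},
\begin{equation}\label{eq:JGamma}
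\Gamma_2(Jf,Jg)=J\Gamma_1(f,g).
\end{equation}
Since $J$ is the identity in $\Omega_e$, it acts on locally bounded functions, and a cutoff extends \eqref{eq:JGamma} to locally Lipschitz $f,g$. Hence $\Phi=(Jx_1,\dots,Jx_n)$ is Lipschitz. By symmetry, so is $\Psi=(J^*x_1,\dots,J^*x_n)$. Both maps equal the identity in $\Omega_e$.

By multiplicativity, $Jf=f\circ\Phi$ and $J^*f=f\circ\Psi$ for polynomials, and then for all continuous $f$. Therefore $\Psi=\Phi^{-1}$. As $J$ preserves integrals, $\Phi$ preserves volume, and $Jf=f\circ\Phi$ for all $f\in L^2$. Applying \eqref{eq:JGamma} to the coordinate functions gives the first identity in \eqref{eq:gauge}.

\smallskip
\noindent\textbf{Step 2. The nonlinearity.}
We now know that $\cK=\{(\phi,\phi\circ\Phi):\phi\in L^\infty(\Omega)\}$. Let $u\in\cM_\tau$ with $\tau<T$, and let $V\in\cK$. Proposition~\ref{prop:algebra} and \eqref{eq:obs} give $[e^{\sigma V}u]=0$ for all $\sigma$, so $[Vu]=0$. As $V$ is arbitrary, $u_2=u_1\circ\Phi$. Thus $\cM_\tau=\cK$ for $\tau<T$.

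For a constant $z$ and $0<t<T$, it follows that $t^{-1}(P_tz-S_t(z))\in\cK$. By Duhamel's formula this converges boundedly to $a(\cdot,z)$ as $t\to0$. So $a(\cdot,z)\in\cK$, which is the second identity in \eqref{eq:gauge}. This proves (ii).

\smallskip
\noindent\textbf{Step 3. The scalar case.}
Suppose that both conductivities are scalar. Since $|\det D\Phi|=1$, taking determinants in \eqref{eq:gauge} gives $\gamma_2=\gamma_1\circ\Phi$. Then $D\Phi\,D\Phi^\top=I$, and $\Phi=\mathrm{id}$ by \eqref{eq:line}. This proves (i).
\end{proof}

\begin{rmk}
The condition $\p_za(x,0)=0$ was used only in Step~4 of Proposition~\ref{prop:algebra}. If instead $\p_za_1(x,0)=\p_za_2(x,0)=\mu$ is a constant, the limit in that step is $e^{-\mu t}P_tu$, and a dilation removes the factor. Theorem~\ref{thm:main} therefore also covers the Allen--Cahn nonlinearity $q(x)z^3-z$.
\end{rmk}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

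Now $s=1$, and $A$ is the Dirichlet realization of $L$ in $\Omega$. For $h\in C^\infty(\p\Omega)$, let $v_h\in H^1(\Omega)\cap L^\infty$ solve $Lv_h=0$ with boundary value $h$. The solution of \eqref{eq:local} is given by \eqref{eq:mild} with
\[
\eta=\eta_f+\cP g,\qquad\eta_f=v_f-\cP v_{\p_tf}.
\]
Its weak conormal derivative is the distribution in $t$ given by
\begin{equation}\label{eq:flux}
\langle\Lambda(f,g),h\rangle=\int_\Omega\Gamma(v_f,v_h)\,dx+\frac d{dt}\int_\Omega uv_h\,dx+\int_\Omega(a(u)-g)v_h\,dx.
\end{equation}
As in Proposition~\ref{prop:DN}, analyticity removes the smallness of the inputs. Define $\Sigma$, $\cM_\tau$ and $\cK$ as in Section~\ref{sec:algebra}, using the solution maps $S_t^{f,g}$ with inputs compactly supported in $(0,t)$. Rules (R1)--(R3) are unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\noindent\textbf{Step 1. Observations.}
Let $u=S_t^{f,g}(0)$, and continue the solution with zero inputs. Integrating \eqref{eq:flux} over $(t,t+\sigma)\subset(0,T)$ gives
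\[
\Big[\Big(S_\sigma(u)-u+\int_0^\sigma a(S_r(u))\,dr\Big)v_h\Big]=0.
\]
The left side is real analytic in $u$ and continuous under bounded convergence. Its zero set is complete, so the identity holds on $\cM_\tau$ whenever $\tau+\sigma<T$.

Suppose that $\tau<T$ and that $\eps u\in\cM_\tau$ for all $0<\eps\le1$. Linearizing at $\eps=0$ gives $[(P_\sigma u-u)v_h]=0$ for small $\sigma$. By analyticity this holds for all $\sigma>0$. Letting $\sigma\to\infty$, we get
\begin{equation}\label{eq:obslocal}
[uv_h]=0,\qquad\text{and in particular}\quad[u]=0.
\end{equation}
This applies to every $u\in\cK$.

\smallskip
\noindent\textbf{Step 2. The algebra.}
Short pulses $g$ show that $1\in\cK$, as in Step~1 of Proposition~\ref{prop:algebra}. Steps~2--4 of that proof now apply with $\beta=1$ and with \eqref{eq:obslocal} in place of \eqref{eq:obs}. Thus $\cK=L^\infty(\Sigma,\cF)$ is invariant under $P_t$, the map $P_t$ has cost $t$, and multiplication by $e^V$ has cost $0$ for $V\in\cK$. In particular dilations have cost $0$, so \eqref{eq:obslocal} holds on all of $\cM_\tau$ for $\tau<T$.

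We claim that $v_h\in\cK$. Take $f=\kappa h$, where $0\le\kappa\in C_c^\infty(0,\delta)$ has integral one. Letting $\eps\to0$ in $\eps^{-1}S_\delta^{\eps f,0}(\eps u)$ shows that $u\mapsto P_\delta u+\eta_f(\delta)$ has cost $\delta$. Fix $\sigma>\delta$. Composing with the linear flow, we see that
\[
u\mapsto P_\sigma u+P_t\eta_f(\delta)=P_\sigma u+\int_0^\delta\kappa(r)\,AP_{t+\delta-r}v_h\,dr
\]
has cost $\sigma$ for $0<t<\sigma-\delta$. By (R3) it has cost $\sigma$ for all $t>0$. Let $\delta\to0$ and then $\sigma\to0$. This gives $AP_tv_h\in\cK$. Integration in $t$ gives $P_{t_1}v_h-P_{t_2}v_h\in\cK$, and the claim follows as $t_1\to0$ and $t_2\to\infty$.

For $f=\kappa h$ with any $\kappa\in C_c^\infty(0,T)$, we now have $\eta_f(t)\in\cK$. Hence $[\eta_f(t)v_{h'}]=0$ for all $h'\in C^\infty(\p\Omega)$. Linearizing \eqref{eq:flux} at zero input therefore gives
\begin{equation}\label{eq:static}
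[\Gamma(v_h,v_{h'})]=0.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The intertwining operator.}
Define $J$ and $E_j$ as in Section~\ref{sec:J}. By \eqref{eq:JA}, $J$ and $J^*$ preserve $H_0^1(\Omega)$, and
\begin{equation}\label{eq:forms}
\cE_2(Jw,w')=\cE_1(w,J^*w')
\end{equation}
for $w,w'\in H^1_0(\Omega)$. Since $v_h=(v_{h,1},v_{h,2})\in\cK$, we have $Jv_{h,1}=v_{h,2}$ and $J^*v_{h,2}=v_{h,1}$. These identities and \eqref{eq:static} extend to boundary values in $H^{1/2}(\p\Omega)$ by density.

In $\Omega$, a function in $H^1(\R^n)$ with trace $h$ is the sum of $v_{h,j}$ and an element of $H^1_0(\Omega)$. This decomposition is orthogonal for $\int_\Omega\Gamma_j$. So $J$ and $J^*$ preserve traces, and hence preserve $H^1(\R^n)$. By \eqref{eq:static}, identity \eqref{eq:forms} holds for all $w,w'\in H^1(\R^n)$. This is the conclusion of Proposition~\ref{prop:J}.

Proposition~\ref{prop:rigid} now gives $E_1=E_2=I$. The three steps in the proof of Theorem~\ref{thm:main} apply, with \eqref{eq:obslocal} in place of \eqref{eq:obs}, and yield (i) and (ii).
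\end{proof}

\end{document}
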